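\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\dn}{\partial_{\mathbf n}}

\begin{document}
\title[The Robin heat trace by comparison]{The heat trace with a large Robin parameter, by comparison with a Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sher has found the leading term of the difference between the Robin and Neumann heat traces on a compact Riemannian manifold with boundary, with a remainder bound that is uniform in the Robin parameter. His proof builds a parameter-dependent heat calculus on blown-up spaces. We prove the same theorem, with the same remainder, by applying the parabolic comparison principle twice with an explicit Gaussian barrier. No heat kernel estimate or expansion is assumed.
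\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a smooth compact Riemannian manifold of dimension $m\ge1$ with smooth boundary. Write $\Delta$ for its non-negative Laplacian, $\dn$ for the \emph{inward} normal derivative, $dz$ for the Riemannian volume, and $\cL=\partial_t+\Delta$ for the heat operator. The traces considered below add over components, so we take $\Omega$ connected and $\partial\Omega$ nonempty.

\begin{definition}\label{def:kernel}
For $\kappa\ge0$, the \emph{Robin heat kernel} $H_\kappa(t,z,z')$ is the smooth function on $(0,\infty)\times\Omega\times\Omega$ which, for each interior point $z'$, satisfies in the variables $(t,z)$
\[
\begin{cases}
\cL H_\kappa=0&\text{in }\Omega,\\
(\kappa-\dn)H_\kappa=0&\text{on }\partial\Omega,\\
\lim_{t\to0}\int_\Omega H_\kappa(t,z,z')\varphi(z)\,dz=\varphi(z')&\text{for all }\varphi\in C(\Omega).
\end{cases}
\]
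\end{definition}

It is classical that, for each fixed $\kappa$, this kernel exists and is non-negative, and that
\[
\Tr H_\kappa(t):=\int_\Omega H_\kappa(t,z,z)\,dz=\sum_j e^{-t\lambda_j^\kappa},
\]
where the $\lambda_j^\kappa$ are the Robin eigenvalues; see \cite{ito,mengwang}. These qualitative facts are all that we assume about $H_\kappa$.

The first two terms in the short-time expansion of $\Tr H_\kappa$ are the same for every finite $\kappa$, whereas the second term has the opposite sign for the Dirichlet condition, which is the limit $\kappa\to\infty$ \cite{bransongilkey,mckeansinger}. That expansion therefore cannot be uniform in $\kappa$. The transition is described by the main theorem of \cite{sher}, of which we give a short proof.

\begin{theorem}[Sher]\label{thm:main}
Let $t_0>0$. There is a constant $C$, depending only on $(\Omega,g)$ and $t_0$, such that for all $\kappa\in[0,\infty)$ and $0<t<t_0$,
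\[
\Tr H_\kappa(t)-\Tr H_0(t)=-\frac{|\partial\Omega|}{2(4\pi t)^{(m-1)/2}}\Bigl(1-e^{\kappa^2t}\erfc(\kappa\sqrt t)\Bigr)+R(\kappa,t),
\]
with $|R(\kappa,t)|\le Ct^{-(m-2)/2}$.
\end{theorem}

\begin{remark}
In our proof the uniformity has two sources. On a half-space, $H_0-H_\kappa$ is twice an average of Gaussians, and $\kappa$ affects only the probability measure in that average. On $\Omega$, the error $w$ made by using this model satisfies a boundary condition $(\kappa-\dn)w=\kappa u$, where $u$ does not depend on $\kappa$. In the comparison principle, the factors of $\kappa$ on the two sides cancel.
\end{remark}

\subsection{Relationship to prior work}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{sher}, which extends the methods of \cite{NRS}. It constructs single, double and triple heat spaces, proves a composition theorem, checks polyhomogeneity of the model kernel, and sums a Neumann series. It also yields polyhomogeneity of the full Robin kernel, which we neither need nor prove. From \cite{sher} we keep the plan of approximating $H_0-H_\kappa$ by its half-space counterpart and integrating over the diagonal. The corresponding transition for Riesz means had been found by Frank and Geisinger \cite{frankgeisinger}, and was studied on cuboids by Baur and Larson \cite{baurlarson}.

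Each of our tools is old. The half-space kernel, written as a line of images, goes back to Bryan \cite{bryan}, and its trace is computed in \cite{BFSV} and \cite[Section III.C]{BoFu}. Freezing the coefficients at the pole is the first step of Levi's parametrix method, used for heat traces in \cite{mckeansinger}. Comparison of heat kernels through Duhamel's formula appears in Cheeger and Yau \cite{cheegeryau}; see \cite{liwang} for Robin comparison theorems. Gaussians with altered exponents serve as sub- and supersolutions in Landis \cite{landis}. Half-space approximations of the Neumann kernel, such as Proposition \ref{prop:neumann} below, are well known and have versions on Lipschitz domains \cite{brown,franklarson}. What this note adds is the observation that one such Gaussian barrier controls both the Neumann error and the Robin error, for all $\kappa$ at once, so that no iteration is needed.

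\subsection{Application to Riesz means}

In \cite[Section 7]{sher}, a Tauberian argument gives two-term asymptotics, uniform in $\kappa$, for Riesz means of order at least one. That argument uses the heat calculus only through Theorem \ref{thm:main}, so it can be based on the present proof instead. We do not repeat it.

\subsection{Plan of the paper}

Section \ref{sec:geometry} fixes coordinates and Section \ref{sec:model} recalls the half-space kernel. Section \ref{sec:comparison} constructs the barrier and carries out the two comparisons. Section \ref{sec:trace} integrates the resulting pointwise bound.

\section{Geometry and notation}\label{sec:geometry}

Unless stated otherwise, constants depend only on $(\Omega,g)$, and $C$ may change from line to line. Let $d(z)$ be the distance from $z$ to $\partial\Omega$. Fix $\ell>0$ such that $\{d<2\ell\}$ is a collar $\partial\Omega\times[0,2\ell)_y$ with $y=d$ and $g=h_y+dy^2$, where the metrics $h_y$ on $\partial\Omega$ are smooth up to $y=2\ell$.

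\begin{lemma}\label{lem:coords}
There is $\delta_0>0$ with the following property. Every interior point $z'$ has a neighborhood $U$ with coordinates $z=(x,y)\in\mathbb R^{m-1}\times\mathbb R$ in which
\[
z'=(0,y'),\qquad y'=d(z'),\qquad U=\{|z-z'|<\delta_0,\ y\ge0\},
\]
and
\begin{enumerate}
\item $U\cap\partial\Omega=U\cap\{y=0\}$, and $\dn=\partial_y$ on this (possibly empty) set;
\item $g_{ij}(z')=\delta_{ij}$;
\item $g_{ij}$, $g^{ij}$ and their first derivatives are bounded on $U$, uniformly in $z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(z')\le\ell$, use the collar coordinate $y$ and one of finitely many charts on $\partial\Omega$. An affine change of $x$ alone gives $z'=(0,y')$ and (2). If $d(z')>\ell$, use one of finitely many interior charts covering $\{d\ge\ell\}$, and make an affine change of all the coordinates. By compactness, the charts can be chosen to contain a ball of fixed radius about the point in question, with uniform bounds on the metric. The linear parts of the affine maps and their inverses are then uniformly bounded, so any sufficiently small $\delta_0<\ell$ works. In the second case both sets in (1) are empty.
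\end{proof}

Until Section \ref{sec:trace} we fix $z'$, these coordinates, and $\kappa>0$. No constant will depend on $z'$ or $\kappa$. We abbreviate $H_\kappa=H_\kappa(t,z,z')$ and $H_0=H_0(t,z,z')$. The norm $|\cdot|$ and the spatial derivatives $D$, $D^2$ are Euclidean. Let $\cL_0=\partial_t-\sum_i\partial_i^2$ be the Euclidean heat operator. Since $|g^{ij}(z)-\delta^{ij}|\le C|z-z'|$, every smooth $f$ satisfies
\begin{equation}\label{eq:freeze}
|(\cL-\cL_0)f|\le C\bigl(|z-z'|\,|D^2f|+|Df|\bigr)\quad\text{on }U.
\end{equation}

\section{Model: the half-space}\label{sec:model}

Let $z^*=(0,-y')$ be the mirror image of $z'$, and put $z^*_s=(0,-y'-s)$ for $s\ge0$. By a \emph{pole} we mean $z'$ or one of the points $z_s^*$, including $z^*=z_0^*$. For $y\ge0$,
\begin{equation}\label{eq:order}
|z-z'|\le|z-z^*|\le|z-z_s^*|,
\end{equation}
and the first inequality is an equality when $y=0$. Define
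\[
G_p(t,z)=(4\pi t)^{-m/2}e^{-|z-p|^2/(4t)},\qquad N=G_{z'}+G_{z^*},\qquad K=2\int_0^\infty G_{z_s^*}\,\kappa e^{-\kappa s}\,ds.
\]
The Neumann and Robin kernels of the half-space are $N$ and $N-K$. We need only three of their properties. First, $N$ is even in $y$. Second, $\kappa e^{-\kappa s}ds$ is a probability measure, so \eqref{eq:order} gives
\begin{equation}\label{eq:Kbound}
0\le K\le2G_{z^*}\quad\text{for }y\ge0.
\end{equation}
Third, $\partial_yG_{z_s^*}=\partial_sG_{z_s^*}$, and hence
\begin{equation}\label{eq:Kbc}
(\kappa-\partial_y)K=-2\kappa\int_0^\infty\partial_s\bigl(e^{-\kappa s}G_{z_s^*}\bigr)\,ds=2\kappa G_{z^*}=\kappa N\quad\text{on }\{y=0\}.
\end{equation}

To move these functions to $\Omega$, fix a smooth radial function $\theta:\mathbb R^m\to[0,1]$ that is supported in the unit ball and equals $1$ on the ball of radius $1/2$. For a number $\delta\in(0,\delta_0)$ to be chosen in Lemma \ref{lem:barrier}, set
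\[
\chi(z)=1-\Bigl(1-\theta\Bigl(\frac{z-z'}{\delta}\Bigr)\Bigr)\Bigl(1-\theta\Bigl(\frac{z-z^*}{\delta}\Bigr)\Bigr).
\]
This function is even in $y$, takes values in $[0,1]$, and equals $1$ for $|z-z'|\le\delta/2$. By \eqref{eq:order} it vanishes at the points of $U$ with $|z-z'|\ge\delta$. We extend $\chi$, and every product with $\chi$, by zero from $U$ to $\Omega$. Evenness gives $\dn\chi=0$ on $\partial\Omega$.

\section{The comparison argument}\label{sec:comparison}

\subsection{The comparison principle}

Say that $u\in C^\infty((0,\tau]\times\Omega)$ \emph{starts from zero} if, as $t\to0$, the norm $\|u(t,\cdot)\|_{L^1}$ stays bounded and $\int_\Omega u(t,z)\varphi(z)\,dz\to0$ for every $\varphi\in C(\Omega)$.

\begin{lemma}\label{lem:comparison}
Let $\beta\ge0$, and let $u$ and $v$ start from zero. Suppose that for $0<t\le\tau$,
\[
|\cL u|\le\cL v\ \text{ in }\Omega,\qquad|(\beta-\dn)u|\le(\beta-\dn)v\ \text{ on }\partial\Omega.
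\]
Then $|u|\le v$ on $(0,\tau]\times\Omega$.
\end{lemma}

\begin{proof}
Let $f=v\pm u$. Fix $t\in(0,\tau]$ and an interior point $\zeta$, and put $\psi(s,z)=H_\beta(t-s,z,\zeta)\ge0$ for $0<s<t$. Since $\partial_s\psi=\Delta\psi$ in $\Omega$ and $\dn\psi=\beta\psi$ on $\partial\Omega$, Green's formula gives
\[
\frac{d}{ds}\int_\Omega f\psi=\int_\Omega\psi\,\cL f+\int_{\partial\Omega}\psi\,(\beta-\dn)f\ge0.
\]
As $s\to0$, $\psi(s,\cdot)$ converges uniformly to a continuous function, so $\int_\Omega f\psi\to0$. As $s\to t$, $f(s,\cdot)$ converges uniformly to $f(t,\cdot)$, so $\int_\Omega f\psi\to f(t,\zeta)$ by Definition \ref{def:kernel}. Thus $f\ge0$ in the interior, and by continuity everywhere.
\end{proof}

\subsection{The barrier}

We multiply the Gaussian by $\sqrt t$ and widen it slightly. For a pole $p$, let
\[
F_p(t,z)=t^{-(m-1)/2}e^{-a|z-p|^2/t},\qquad a=\frac14-\frac1{8m}\in\Bigl[\frac18,\frac14\Bigr).
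\]

\begin{lemma}\label{lem:barrier}
There are constants $\delta\in(0,\delta_0)$, $\tau\in(0,1]$ and $A,C>0$ such that, for every pole $p$, the function
\[
B_p:=\chi F_p+At
\]
and the truncated Gaussian $\chi G_p$ satisfy, on $(0,\tau]\times\Omega$,
\begin{equation}\label{eq:barrier}
\cL B_p\ge\frac1{32m}\Bigl(1+\frac{\chi F_p}{t}\Bigr),\qquad|\cL(\chi G_p)|\le C\Bigl(1+\frac{\chi F_p}{t}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=|z-p|/\sqrt t$, and let $f$ be $F_p$ or $G_p$. Then $|Df|\le Ct^{-1/2}\rho f$ and $|D^2f|\le Ct^{-1}(1+\rho^2)f$. By \eqref{eq:freeze}, there is a constant $C_0$ such that
\begin{equation}\label{eq:perturb}
|(\cL-\cL_0)f|\le C_0\bigl(|z-z'|+\sqrt t\bigr)(1+\rho^2)\frac ft\quad\text{on }U.
\end{equation}
Direct differentiation gives
\[
\cL_0F_p=\Bigl(2am-\frac{m-1}2+a(1-4a)\rho^2\Bigr)\frac{F_p}t=\Bigl(\frac14+\frac{a\rho^2}{2m}\Bigr)\frac{F_p}t\ge\frac{1+\rho^2}{16m}\,\frac{F_p}t.
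\]
Choose $\delta$ and $\tau$ so that $C_0(\delta+\sqrt\tau)\le1/(32m)$. For $t\le\tau$, on the support of $\chi$, we then have
\[
\cL F_p\ge\frac1{32m}\,\frac{F_p}t.
\]
Next, $\cL_0G_p=0$, and $|z-z'|\le\rho\sqrt t$ by \eqref{eq:order}. Since $a<1/4$, it follows from \eqref{eq:perturb} that
\[
|\cL G_p|\le Ct^{-(m+1)/2}(1+\rho)(1+\rho^2)e^{-\rho^2/4}\le C\,\frac{F_p}t.
\]

Finally, $\cL(\chi f)-\chi\cL f$ is a combination of $f$ and its first spatial derivatives, with bounded coefficients. It is supported where $|z-p|\ge|z-z'|\ge\delta/2$. There $f$ and $Df$ are bounded, uniformly in $p$ and $t\le1$. Hence $|\cL(\chi f)-\chi\cL f|\le C_1$ for a constant $C_1$, and \eqref{eq:barrier} holds with $A=C_1+1/(32m)$.
\end{proof}

\subsection{The two errors}

The functions to be estimated are
\[
u=H_0-\chi N,\qquad w=H_0-H_\kappa-\chi K.
\]
Both start from zero. Indeed, $H_0$, $H_\kappa$ and $\chi G_{z'}$ are non-negative and tend weakly to the unit mass at $z'$. For $\chi G_{z'}$ this holds because $\chi$ and the Riemannian volume density both equal $1$ at $z'$. The remaining terms $\chi G_{z^*}$ and $\chi K$ tend to zero uniformly in $z$, by \eqref{eq:Kbound} and $|z-z^*|\ge y'>0$. Each $B_p$ also starts from zero, since $\|B_p(t,\cdot)\|_{L^1}\le C\sqrt t$. Lemma \ref{lem:comparison} does not require these limits to be uniform in $z'$ or $\kappa$.

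\begin{proposition}\label{prop:neumann}
On $(0,\tau]\times\Omega$ we have $|u|\le C(B_{z'}+B_{z^*})$.
\end{proposition}

\begin{proof}
By \eqref{eq:barrier},
\[
|\cL u|=|\cL(\chi N)|\le C\,\cL(B_{z'}+B_{z^*}).
\]
The functions $\chi N$ and $\chi(F_{z'}+F_{z^*})$ are even in $y$, so $\dn u=\dn(B_{z'}+B_{z^*})=0$ on $\partial\Omega$. Apply Lemma \ref{lem:comparison} with $\beta=0$.
\end{proof}

At $z=z'$ the term $B_{z'}$ has size $t^{-(m-1)/2}$ however far $z'$ is from the boundary, which is too large for Theorem \ref{thm:main}. But we use Proposition \ref{prop:neumann} only for $z\in\partial\Omega$, where $B_{z'}=B_{z^*}$. This allows us to bound $w$ by the reflected barrier alone.

\begin{proposition}\label{prop:robin}
On $(0,\tau]\times\Omega$ we have $|w|\le CB_{z^*}$, with $C$ independent of $\kappa$ and $z'$.
\end{proposition}

\begin{proof}
By \eqref{eq:order}, $F_{z_s^*}\le F_{z^*}$ on $U$. Hence \eqref{eq:barrier} gives
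\[
|\cL w|=|\cL(\chi K)|\le2\int_0^\infty|\cL(\chi G_{z_s^*})|\,\kappa e^{-\kappa s}\,ds\le C\Bigl(1+\frac{\chi F_{z^*}}t\Bigr)\le C\,\cL B_{z^*}.
\]
On $\partial\Omega$, the boundary conditions for $H_0$ and $H_\kappa$, together with $\dn\chi=0$ and \eqref{eq:Kbc}, give
\begin{equation}\label{eq:wbc}
(\kappa-\dn)w=\kappa H_0-\kappa\chi N=\kappa u.
\end{equation}
Also on $\partial\Omega$, we have $B_{z'}=B_{z^*}$ and $\dn B_{z^*}=-2ay't^{-1}\chi F_{z^*}\le0$. By Proposition \ref{prop:neumann}, therefore,
\[
|(\kappa-\dn)w|\le C\kappa B_{z^*}\le C(\kappa-\dn)B_{z^*}.
\]
Apply Lemma \ref{lem:comparison} with $\beta=\kappa$.
\end{proof}

\section{From kernel to trace}\label{sec:trace}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $R(0,t)=0$, we may assume $\kappa>0$. Suppose first that $t\le\tau$. At $z=z'$ we have $\chi=1$, $|z-z^*|=2y'$ and $K=k(y')$, where
\[
k(y)=2\kappa(4\pi t)^{-m/2}\int_0^\infty e^{-\kappa s-(2y+s)^2/(4t)}\,ds,\qquad 0\le k(y)\le2(4\pi t)^{-m/2}e^{-y^2/t}.
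\]
As $4a\ge1/2$ and $z'$ was arbitrary, Proposition \ref{prop:robin} shows that at every interior point $z$,
\begin{equation}\label{eq:diagonal}
\bigl|H_0(t,z,z)-H_\kappa(t,z,z)-k(d(z))\bigr|\le C\bigl(t^{-(m-1)/2}e^{-d(z)^2/(2t)}+t\bigr).
\end{equation}

We integrate this over $\Omega$. On $\{d\ge\ell\}$, both $k(d(z))$ and the right side of \eqref{eq:diagonal} are at most $Ct$. Likewise $\int_\ell^\infty k\,dy\le Ct$. On $\{d<\ell\}$ the volume element is $(1+O(y))\,dS\,dy$, where $dS$ is the measure on $\partial\Omega$. Consequently
\begin{multline}\label{eq:integrated}
\Bigl|\Tr H_0(t)-\Tr H_\kappa(t)-|\partial\Omega|\int_0^\infty k(y)\,dy\Bigr|\\
\le C\int_0^\infty\Bigl(t^{-(m-1)/2}e^{-y^2/(2t)}+y\,t^{-m/2}e^{-y^2/t}\Bigr)dy+Ct\le Ct^{-(m-2)/2}.
\end{multline}

It remains to compute $\int_0^\infty k\,dy$. The calculation in \eqref{eq:Kbc}, with $\frac12\partial_y$ in place of $\partial_y$, gives
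\[
\kappa k(y)-\tfrac12k'(y)=2\kappa(4\pi t)^{-m/2}e^{-y^2/t}.
\]
Integrating over $y>0$ and dividing by $\kappa$, we get
\[
\int_0^\infty k(y)\,dy=\frac1{2(4\pi t)^{(m-1)/2}}-\frac{k(0)}{2\kappa}.
\]
Completing the square in the definition of $k(0)$ shows that
\[
k(0)=\kappa(4\pi t)^{-(m-1)/2}e^{\kappa^2t}\erfc(\kappa\sqrt t).
\]
Thus the left side of \eqref{eq:integrated} is $|R(\kappa,t)|$, and the theorem holds for $t\le\tau$.

Suppose now that $\tau<t<t_0$. The min-max principle gives $\lambda_j^\kappa\ge\lambda_j^0\ge0$, so that $0\le\Tr H_\kappa(t)\le\Tr H_0(t)\le\Tr H_0(\tau)$. Moreover $0\le e^{r^2}\erfc(r)\le1$ for $r\ge0$. Hence $R(\kappa,t)$ is bounded on this range, independently of $\kappa$. Enlarging $C$ in terms of $t_0$ completes the proof.
\end{proof}

\end{document}
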